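# THE FASTEST BIASED RANDOM-TO-TOP SHUFFLE

Claude

*Autonomous unpublished manuscript*

A deck of $n$ cards is shuffled by repeatedly picking a position according to a fixed distribution $p$ and moving the card in that position to the top. We show that the least total variation mixing time, over all $p$, is
$$\Big(\frac{e^{-\gamma}}{2}+o(1)\Big)\frac{n\log n}{\log\log n},$$
where $\gamma$ is Euler's constant. In particular, a suitable bias beats the coupon collector's order $n\log n$. The optimum is attained, with a cutoff, by an explicit shuffle built from Dickman's function, and all asymptotically optimal distributions have the same limit shape. We also find the optimum when no position may have probability above $M/n$, for every sufficiently large $M$.

The lower bound uses a form of Wilson's technique that requires no regularity of $p$, together with an argument that locates an eigenvalue without computing it. The upper bound compares the deck in relative entropy with $n$ independent renewal processes.

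**1. Introduction.** How much faster can a Markov chain be made by changing the probabilities of its moves? A natural test case is the random-to-top shuffle. It has a cutoff at $n\log n$ steps [1], the time a coupon collector needs to touch every card.

Jonasson [12] studied two ways of biasing this shuffle. When the probabilities are attached to the *cards*, and none exceeds $1/3$, he showed that a biased coupon collector's problem still gives the order of the mixing time. By convexity, this order is never below $n\log n$. When the probabilities $p_1,\dots,p_n$ are attached to the *positions*, one obtains the *generalized Rudvalis* (GR) shuffles, which are our subject.

GR shuffles have mostly been treated one family at a time. The Rudvalis shuffle, $p_{n-1}=p_n=1/2$, mixes in $\Theta(n^3\log n)$ steps [10, 18], and Jiang [11] recently proved a cutoff. For $p$ uniform on the bottom $k\ge2$ positions the order is $(n^3/k^2)\log n$ [7, 12]. For $p_{n-k}=p_n=1/2$, Angel, Peres and Wilson [2] found the spectral gap of a single card, and Blumberg, Morris and Oberschelp [3] obtained bounds for the deck that match up to logarithmic factors. Wang [17] gave the general upper bound $O(\log n/\min_kp_k)$. As far as we know, no GR shuffle has been shown to mix in $o(n\log n)$ steps.

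Jonasson noticed that the single-card eigenvalues hint at a possible gain from bias, and he asked whether picking among the bottom $0.9n$ cards is faster than picking among all of them. Rather than that particular case, we treat the general question of how fast a GR shuffle can be. We prove the following.

(1) The fastest GR shuffles have a cutoff at
$$t_n:=\frac{e^{-\gamma}}{2}\,\frac{n\log n}{\log\log n}$$
steps (Theorem 5.1).

(2) Under the constraint $\max_kp_k\le M/n$, where $M=M(n)$ exceeds an absolute constant, the least mixing time is asymptotic to $n\log n/\min(M,2e^\gamma\log\log n)$ (Theorem 5.2). Thus a bias by a factor $M$ buys a speedup by the same factor until $M$ reaches $2e^\gamma\log\log n$, and nothing more after that.

(3) For every asymptotically fastest shuffle, the picked position divided by $n$ converges to one explicit law, given by Dickman's function (Theorem 5.3). This law lives on $[e^{-\gamma},1]$, so the top $56$ percent of the deck receives a vanishing share of the picks.

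The reason Dickman's function $\rho$ appears is that the times at which a given card is picked form a renewal process. If the lifetimes of a renewal process have tail $\rho$, its characteristic equation has no nonzero root. This is a classical identity from sieve theory, (2.6) below. Section 4 shows that a truncation of this process still converges very fast, and transfers the rate to the whole deck. Limit theorems for tagged cards over bounded time intervals were obtained by Hattori and Kusuoka [9]. We need to control all $n$ cards over a growing interval, which we do with relative entropy.

The lower bound, in Section 3, rests on Wilson's technique [19]. We take the form of the test function from Mossel, Peres and Sinclair [15] and the use of approximate eigenvectors from [13]. Two new ingredients handle an arbitrary $p$. The first is an orthogonality relation between the displacements of different cards, which controls the variance however irregular the eigenvector is. The second shows that a suitable eigenvalue always exists. It is related to quantitative forms of Marcinkiewicz's theorem [5, 6, 14], which also exploit a large zero-free region. Here the positivity of the harmonic renewal measure gives the sharp constant and the extremal law.

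The next section collects the tools.

## 2. Preliminaries.

2.1. *Basic definitions.* Throughout, $L:=\log n$ and $\ell:=\log\log n$. Position $1$ is the top. At each step an independent copy of a random variable $K$ with law $p$ is drawn, and the card in position $K$ is *picked*, that is, moved to the top. Let $X_t(i)$ be the position of card $i$ after $t$ steps, with $X_0(i)=i$. With $\pi$ uniform on $S_n$ and $\|\cdot\|$ the total variation norm, put
$$d_p(t):=\|P(X_{\lfloor t\rfloor}\in\cdot)-\pi\|,\qquad \tau_{\rm mix}(p):=\min\{t:d_p(t)\le\tfrac14\},$$
where $\min\emptyset=\infty$. The function $d_p$ is nonincreasing.

Put $q_j:=P(K\ge j)$. A single card is a Markov chain with the doubly stochastic transition matrix $Q$ given by
$$Qf(j)=p_jf(1)+(1-q_j)f(j)+q_{j+1}f(j+1).\tag{2.1}$$

The cards not yet picked lie at the bottom in their original order. Hence the time $T_k$ needed to pick $k$ different cards is a sum $G_1+\dots+G_k$ of independent geometric variables with parameters $q_1,\dots,q_k$. Its mean is $\sigma_k:=\sum_{j\le k}1/q_j$. Considering the event that the bottom $r$ cards are in their original order gives
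$$d_p(t)\ge P(T_{n-r}>t)-1/r!.\tag{2.2}$$

2.2. *Relative entropy.* Write $\operatorname{Ent}(\alpha|\beta):=\int\log(d\alpha/d\beta)\,d\alpha$. On $S_n$ put $\operatorname{Ent}(\alpha):=\operatorname{Ent}(\alpha|\pi)$, and write $\operatorname{Ent}(X)$ when $X$ has law $\alpha$. Relative entropy is convex and does not increase under maps or Markov kernels. Pinsker's inequality states that $2\|\alpha-\pi\|^2\le\operatorname{Ent}(\alpha)$. The variational inequality $\int g\,d\alpha\le\operatorname{Ent}(\alpha|\beta)+\log\int e^g\,d\beta$, with $g=\log(n!\beta)$, gives
$$\operatorname{Ent}(\alpha)\le2\operatorname{Ent}(\alpha|\beta)+\log\Big(n!\sum_{x\in S_n}\beta(x)^2\Big).\tag{2.3}$$

Suppose that $n$ point processes on $[0,s]$, without common points, have predictable intensities $a_i$ under one law and $b_i$ under another, all bounded away from $0$ and $\infty$. By the likelihood formula for point processes ([4], Chapter VI), the relative entropy of the first law with respect to the second is
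$$\mathbb E\int_0^s\sum_i\Big(a_i\log\frac{a_i}{b_i}-a_i+b_i\Big)dv\le\mathbb E\int_0^s\sum_i\frac{(a_i-b_i)^2}{b_i}\,dv,\tag{2.4}$$
with expectations under the first law.

The next lemma is a special case of a result of Wang ([17], Section 5). We include its short derivation from Han's inequality [8].

LEMMA 2.1. *For every GR shuffle, $\operatorname{Ent}(X_{t+1})\le(1-\min_kp_k)\operatorname{Ent}(X_t)$.*

PROOF. The law $p$ is a mixture that gives weight $n\min_kp_k$ to the uniform law, so by convexity it suffices to treat uniform $p$. The picked card is then uniform and independent of $X_t$. Hence $\operatorname{Ent}(X_{t+1})$ is the average over $i$ of the relative entropy, with respect to uniform, of the order in $X_t$ of the cards other than $i$.

Let $U_1<\dots<U_n$ be uniform order statistics independent of $X_t$, and put $V:=(U_{X_t(i)})_{i\le n}$. The relative entropy of $V$ with respect to Lebesgue measure is $\operatorname{Ent}(X_t)$. The order of the cards other than $i$ is a function of $V$ with coordinate $i$ deleted. By Han's inequality, the average relative entropy of these $n$ shortened vectors is at most $1-1/n$ times that of $V$. $\square$

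2.3. *Dickman's function.* This is the continuous function with $\rho=1$ on $[0,1]$ and $u\rho'(u)=-\rho(u-1)$ for $u>1$. It is positive and decreases to $0$. We need three classical facts ([16], Chapter III.5). First, for all $z\in\mathbb C$,
$$\int_0^\infty e^{zu}\rho(u)\,du=e^{\gamma+I(z)},\qquad I(z):=\int_0^1\frac{e^{zv}-1}{v}\,dv.\tag{2.5}$$
Note that $|I(z)|\le e^{|z|}-1$. Second, for $w>0$,
$$w\int_0^\infty e^{-wu}\rho(u)\,du=\exp\Big(-\int_1^\infty\frac{e^{-wv}}{v}\,dv\Big).\tag{2.6}$$
Third,
$$-\rho'(u)/\rho(u)=(1+o(1))\log u\qquad\text{as }u\to\infty.\tag{2.7}$$

**3. Lower bounds.** Fix $\eta\in(0,1)$. In this section we consider an arbitrary $p$ and an integer $t$ such that
$$t\le nL\qquad\text{and}\qquad d_p(t)\le1-\eta.\tag{3.1}$$
Positive constants $c,C$ may change from line to line. They depend only on $\eta$, as does the meaning of "$n$ is large."

3.1. *Discarding the bottom of the deck.* Fix $r$ with $1/r!\le\eta/2$, and let $m$ be the largest $j\le n-r$ for which $q_j\ge L^4/n$.

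LEMMA 3.1. *For large $n$ the following hold.*

(a) *$\sigma_m\le CnL$, $\ n-m\le CL^5$, and $q_j\ge c/L$ for $j\le\lceil n/2\rceil$.*

(b) *$\operatorname{Var}T_m\le Cn^2/L^3$, and $\mathbb Ee^{xT_m/n}\le2e^{x\sigma_m/n}$ for $0\le x\le4L$.*

(c) *$P(T_m>t+n)\le2/n^2$.*

PROOF. By (2.2), $P(T_{n-r}\le t)\ge\eta/2$. For $\theta>0$ we have $\mathbb Ee^{-\theta G_j}\le(1+\theta/q_j)^{-1}$. Taking $\theta=1/(nL)$ gives
$$\eta/2\le e\,\mathbb Ee^{-\theta T_{n-r}}\le e/(1+\theta\sigma_{n-r}),$$
so $\sigma_{n-r}\le CnL$. The terms $1/q_j$ of this sum are nondecreasing, and those with $j>m$ exceed $n/L^4$. This gives (a).

Next, $\sum_{j\le m}q_j^{-2}\le\sigma_m/q_m\le Cn^2/L^3$. Moreover $\operatorname{Var}G_j\le q_j^{-2}$, and for $0\le\theta\le q_j/2$,
$$\mathbb Ee^{\theta G_j}\le(1-\theta/q_j)^{-1}\le\exp(\theta/q_j+\theta^2/q_j^2).$$
This gives (b). Since $P(T_m\le t)\ge\eta/2$, Chebyshev's inequality shows that $\sigma_m\le t+n/2$. Now (b) with $x=4L$ gives (c). $\square$

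Take $K$ independent of the $G_j$'s and put
$$Y:=\frac{T_{K\wedge m}}{m},\qquad F(z):=\mathbb Ee^{zY}.\tag{3.2}$$
Thus $mY$ is distributed as the time between two picks of a card when $K$ is replaced by $K\wedge m$. We have $Y>0$ and $\mathbb EY=m^{-1}\sum_{j\le m}q_j\mathbb EG_j=1$. By Lemma 3.1,
$$F(x)\le e^{CLx},\qquad1\le x\le L.\tag{3.3}$$
Every root of $F(z)=1$ has $\operatorname{Re}z\ge0$, because $|F|<1$ in the open left half-plane.

3.2. *Wilson's technique for an arbitrary GR shuffle.* Each nonzero root of moderate size gives a lower bound on $t$.

LEMMA 3.2. *If $n$ is large, $0<|z|\le L/2$ and $F(z)=1$, then*
$$(t+2n)\operatorname{Re}z\ge m(L/2-8\ell).$$

PROOF. *The eigenvector.* Put $\lambda:=e^{-z/m}$ and $\zeta:=1-\lambda$. Then $|\lambda|\le1$, $0<|\zeta|\le L/n$, and $\mathbb E\lambda^{-G_j}=q_j/(q_j-\zeta)$ for $j\le m$. Define
$$\phi(j):=\frac1{q_j}\sum_{k=j}^mP(K\wedge m=k)\prod_{i=j}^k\frac{q_i}{q_i-\zeta}\qquad\text{for }j\le m,$$
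and $\phi(j):=1$ for $j>m$. Then $\phi(1)=F(z)=1$ and
$$(q_j-\zeta)\phi(j)=p_j+q_{j+1}\phi(j+1),\qquad j\le m.\tag{3.4}$$
Together with (2.1), this gives
$$Q\phi=\phi-\zeta\phi\mathbf 1_{[1,m]}=\lambda\phi+\zeta\mathbf 1_{(m,n]}.\tag{3.5}$$
Since $Q$ is doubly stochastic, summing (3.5) shows that $\sum_{j\le m}\phi(j)=0$.

Let $\|\phi\|_2$ be the Euclidean norm. Summing (3.4) gives $q_j(\phi(j)-1)=-\zeta\sum_{i<j}\phi(i)$ for $j\le m$. By Lemma 3.1(a) and Cauchy–Schwarz, $|\phi(j)-1|\le CL^2\|\phi\|_2/\sqrt n$ for $j\le\lceil n/2\rceil$. The triangle inequality on these coordinates yields
$$\sqrt n\le CL^2\|\phi\|_2.\tag{3.6}$$

*The test function.* Put
$$\Phi(x):=\sum_i\overline{\phi(i)}\,\phi(x(i)),\qquad\delta:=\|\phi\|_2^2/\sqrt n,$$
so that $\Phi(X_0)=\sqrt n\,\delta$. By (3.5),
$$\Phi(X_{u+1})=\lambda\Phi(X_u)+E_u+\xi_u,$$
where the $\xi_u$'s are martingale differences and $|E_u|\le|\zeta|\sqrt{n-m}\,\|\phi\|_2$. For $v\le t+2n$, Lemma 3.1(a) and (3.6) give $\sum_{u<v}|E_u|\le CL^{13/2}\delta$. Hence
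$$\Big|\Phi(X_v)-\lambda^v\sqrt n\,\delta-\sum_{u<v}\lambda^{v-1-u}\xi_u\Big|\le CL^{13/2}\delta.\tag{3.7}$$

*The variance.* Given $X_u$, the increment of $\Phi$ is $\sum_jc_j\Delta_j$, where $c_j:=\overline{\phi(X_u^{-1}(j))}$ and
$$\Delta_j:=(\phi(1)-\phi(j))\mathbf 1_{\{K=j\}}+(\phi(j+1)-\phi(j))\mathbf 1_{\{K>j\}}.$$
By (3.5), $e_j:=\mathbb E\Delta_j$ equals $-\zeta\phi(j)$ for $j\le m$ and $0$ otherwise. Put
$$\Delta_j':=\Delta_j-\frac{e_j}{q_j}\mathbf 1_{\{K\ge j\}}\quad(j\le m),\qquad\Delta'_j:=\Delta_j\quad(j>m).$$
The variable $\Delta_j'$ has mean zero and vanishes off $\{K\ge j\}$, while $\Delta_i'$ is constant on that event when $i<j$. Therefore the $\Delta_j'$'s are orthogonal. Since $|Q\phi|\ge|\lambda\phi|$,
$$\mathbb E|\Delta_j'|^2\le\operatorname{Var}\Delta_j\le Q|\phi|^2(j)-|\lambda|^2|\phi(j)|^2.$$
For the subtracted terms, Cauchy–Schwarz gives
$$\mathbb E\Big|\sum_{j\le m}\frac{c_je_j}{q_j}\mathbf 1_{\{K\ge j\}}\Big|^2\le\sigma_m\,\mathbb E\sum_{j\le m}\frac{|c_je_j|^2}{q_j}\mathbf 1_{\{K\ge j\}}=\sigma_m\sum_{j\le m}|c_je_j|^2.$$
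Put $V_u:=\sum_{i,j}|\phi(i)|^2Q^u(i,j)|\phi(j)|^2$. Averaging over $X_u$, we get
$$\mathbb E|\xi_u|^2\le2(V_{u+1}-|\lambda|^2V_u)+2\sigma_m|\zeta|^2V_u.$$
Multiply by $|\lambda|^{2(v-1-u)}$ and sum over $u<v$. The first terms telescope. For the second terms use $|\lambda|^2V_u\le V_{u+1}$. For $v\le t+2n$ the result is
$$\mathbb E\Big|\sum_{u<v}\lambda^{v-1-u}\xi_u\Big|^2\le2\big(1+v\sigma_m|\zeta|^2|\lambda|^{-2}\big)V_v\le CL^4V_v.\tag{3.8}$$

*The choice of time.* We claim that for all $i$ and all $j\le m$,
$$\sum_{t+n<v\le t+2n}Q^v(i,j)\le CL.\tag{3.9}$$
A card that has just been picked reaches position $j$ before its next pick with probability $\prod_{i<j}q_{i+1}/q_i=q_j$. It then spends an expected time $1/q_j$ there. So if $b_j(k)$ is the probability that it is in position $j$ after $k$ steps without having been picked again, then $\sum_{k\ge0}b_j(k)=1$.

Also, each gap between picks of a card is at least $\lceil n/2\rceil$ with probability at least $q_{\lceil n/2\rceil}\ge c/L$, independently of the past. Hence the expected number of picks of a card in any $n$ consecutive steps is at most $CL$. Decomposing according to the last pick, we see that the paths on which card $i$ has been picked contribute at most $CL\sum_kb_j(k)=CL$ to (3.9). If the card is unpicked and in position $j\le m$ at time $v$, then $T_m>v$. By Lemma 3.1(c), such paths contribute at most $2/n$. This proves (3.9).

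By (3.9) and (3.6), there is a $v\in(t+n,t+2n]$ with
$$V_v\le CL\|\phi\|_2^4/n+\|\phi\|_2^2\le CL^4\delta^2.$$
For this $v$, (3.7), (3.8) and Chebyshev's inequality show that $|\Phi(X_v)-\lambda^v\sqrt n\,\delta|\le L^7\delta$ with probability $1-o(1)$.

Under $\pi$, the function $\Phi$ has mean $|\sum_j\phi(j)|^2/n=(n-m)^2/n\le\delta$ and variance at most $\|\phi\|_2^4/(n-1)\le2\delta^2$. So $|\Phi|\le L^7\delta$ with $\pi$-probability $1-o(1)$. Since $d_p(v)\le1-\eta$, we must have $|\lambda|^v\sqrt n\le2L^7$. Taking logarithms finishes the proof. $\square$

3.3. *Locating a root.* For a nonnegative random variable $Y$ with independent copies $Y_1,Y_2,\dots$, the *harmonic renewal measure* is
$$\nu:=\sum_{k\ge1}\frac1k\,P(Y_1+\dots+Y_k\in\cdot).$$
If $Y$ is not almost surely zero and $F(z)=\mathbb Ee^{zY}$, then
$$\int e^{zx}\,\nu(dx)=-\log(1-F(z)),\qquad\operatorname{Re}z<0,\tag{3.10}$$
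with the principal logarithm. The next lemma says that a large region without roots determines $\nu[0,a]$, up to smoothing.

LEMMA 3.3. *Let $S\ge A\ge2$, and let $Y>0$ satisfy $\mathbb EY=1$ and $F(A)\le e^S$. Suppose that $F(z)\ne1$ whenever $z\ne0$, $\operatorname{Re}z<A$ and $|\operatorname{Im}z|<2A^2$. Put $\chi_a(x):=P(x<a+Z/A)$, with $Z$ standard normal. Then, for $a$ in a compact subinterval of $(0,\infty)$,*
$$\int\chi_a\,d\nu=\log a+\gamma+O\big(A^{-2}+ASe^{-aA}\big),$$
*where the implied constant depends only on the interval.*

PROOF. Put
$$\Psi(z):=\frac{F(z)-1}{z}=\int_0^\infty e^{zx}P(Y>x)\,dx.$$
This function has no zeros in the simply connected domain
$$\{\operatorname{Re}z<0\}\cup\{\operatorname{Re}z<A,\ |\operatorname{Im}z|<2A^2\}.$$
Let $\Gamma$ be its logarithm there, with $\Gamma(0)=0$. Then $\operatorname{Re}\Gamma\le\log\Psi(A)\le S$, and
$$\Gamma(z)=\log(1-F(z))-\log(-z),\qquad\operatorname{Re}z<0.\tag{3.11}$$

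By Cauchy–Schwarz, $1-F(-1)=\Psi(-1)\ge1/\Psi(1)\ge e^{-S}$. So on the line $\operatorname{Re}z=-1$ we have $e^{-S}\le|1-F|\le2$, and hence $|\Gamma(z)|=O(S+\log|z|)$. Apply the Borel–Carathéodory inequality with radii $A$ and $A+1$ around each point $-1+iy$, $|y|\le A^2$. It gives $|\Gamma|=O(AS)$ on the rectangle
$$\mathcal R:=\{-1\le\operatorname{Re}z\le A-1,\ |\operatorname{Im}z|\le A^2\}.$$

Put $k(z):=-z^{-1}\exp(-az+z^2/(2A^2))$. By Laplace inversion,
$$\chi_a(x)=\frac1{2\pi i}\int_{\operatorname{Re}z=-1}e^{zx}k(z)\,dz.$$
Fubini's theorem, (3.10) and (3.11) now give
$$\int\chi_a\,d\nu=-\frac1{2\pi i}\int_{\operatorname{Re}z=-1}\log(-z)k(z)\,dz-\frac1{2\pi i}\int_{\operatorname{Re}z=-1}\Gamma(z)k(z)\,dz.$$
Since $\int_0^\infty e^{-wx}(\log x+\gamma)\,dx=-(\log w)/w$, the first term on the right equals
$$\mathbb E\big[\log(a+Z/A)+\gamma;\ a+Z/A>0\big]=\log a+\gamma+O(A^{-2}).$$

In the second term, $\Gamma k$ is analytic on $\mathcal R$ because $\Gamma(0)=0$. So we may replace the left side of $\mathcal R$ by the other three sides. On the right side, $|k(A-1+iy)|=O(A^{-1}e^{-aA}e^{-y^2/(2A^2)})$, and that side contributes $O(ASe^{-aA})$. The horizontal sides and the two remaining half-lines contribute $O(Se^{-A^2/2})=O(Se^{-aA})$. $\square$

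Return to the variable $Y$ of (3.2), and take
$$A:=e^\gamma(\ell+4\log\ell),\qquad a:=e^{-\gamma}(1-1/A).$$
By (3.3) we may take $S=CLA$, and then $ASe^{-aA}=O(\ell^{-2})$. If there were no root in the region of Lemma 3.3, we would get
$$0\le\int\chi_a\,d\nu\le-1/A+O(\ell^{-2}),$$
which is false for large $n$. So there is a root $z\neq0$ with $0\le\operatorname{Re}z<A$ and $|\operatorname{Im}z|<2A^2$. Lemma 3.2 applies to it and gives
$$t\ge\frac{m(L/2-8\ell)}{A}-2n\ge\Big(1-\frac{4\log\ell}{\ell}-O\Big(\frac\ell L\Big)\Big)t_n.$$
This holds whenever (3.1) does, and $\eta$ was arbitrary. We have proved the following.

THEOREM 3.4. *As $n\to\infty$,*
$$\min_p\ d_p\Big(\Big(1-\frac{5\log\ell}{\ell}\Big)t_n\Big)\to1.$$

**4. Upper bounds.** Let $A\ge A_0$ be a parameter, where $A_0$ is a large absolute constant, and put $D:=8e^A$. All constants in this section are absolute.

4.1. *A fast renewal process.* Start from the survival function $H_0(u):=e^{-u/A}\rho(u)$, whose hazard rate is $h_0=1/A+g$. Here $g=0$ on $[0,1)$, and $g(u)=\rho(u-1)/(u\rho(u))$ for $u\ge1$. By (2.7), $g\le3A/2$ on $[0,D]$. Since $g'(u)=g(u)(g(u)-g(u-1)-1/u)$, the function $g$ has Lipschitz constant at most $4A^2$ on $[1,D]$.

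We remove the jump at $1$ and cut off the tail. Let $h$ be the continuous function that equals $h_0$ on $[0,1-e^{-D}]\cup[1,D]$, equals $2A$ on $[D+1,\infty)$, and is linear on the two remaining intervals. Then
$$1/A\le h\le2A,\qquad|h(x)-h(y)|\le e^D|x-y|.\tag{4.1}$$
Put $H(u):=\exp(-\int_0^uh)$ and $f:=hH$. In this section $F$ and $\Psi$ refer to this lifetime law:
$$F(z):=\int_0^\infty e^{zu}f(u)\,du,\qquad\Psi(z):=\int_0^\infty e^{zu}H(u)\,du=\frac{F(z)-1}{z}.$$
Both are analytic for $\operatorname{Re}z<2A$. The mean lifetime $\mu=\mu(A):=\Psi(0)$ is continuous in $A$, by dominated convergence.

LEMMA 4.1. *We have $\mu=e^\gamma+O(1/A)$, and $(1+|z|)|\Psi(z)|\ge e^{-D}$ for $\operatorname{Re}z\le A$.*

PROOF. Define $f_0$ and $\Psi_0$ from $H_0$ in the same way. By (2.5), $\Psi_0(z)=e^{\gamma+I(w)}$ with $w=z-1/A$. If $|w|\le1$, then $|I(w)|\le2$. If $|w|>1$, then
$$I(w)=I(w/|w|)-\log|w|+\int_{1/|w|}^1\frac{e^{wv}}v\,dv.$$
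For $\operatorname{Re}w\le A$, an integration by parts bounds the modulus of the last integral by $e^A+e$. Hence
$$(1+|z|)|\Psi_0(z)|\ge\exp(-2e^A),\qquad\operatorname{Re}z\le A.\tag{4.2}$$
In the same half-plane,
$$(1+|z|)|\Psi(z)-\Psi_0(z)|\le\int_0^\infty e^{Au}\big(|H-H_0|+|f-f_0|\big)\,du.\tag{4.3}$$

Since $\rho$ is nonincreasing, (2.5) at $z=A+1$ gives $\rho(u)\le\exp(3e^A-(A+1)(u-1))$. Using the equation for $\rho'$, we deduce that
$$H_0(u)+f_0(u)\le\exp(4e^A-(A+1)u).$$
On $[0,D]$ the function $h-h_0$ is nonnegative, is supported in $[0,1]$, and has integral at most $e^{-D}$. So on $[0,D]$,
$$0\le H_0-H\le e^{-D}H_0,\qquad|f-f_0|\le h-h_0+e^{-D}f_0.$$
For $u\ge D$,
$$H(u)+f(u)\le3AH_0(D)\min(1,e^{-2A(u-D-1)}).$$
These bounds show that (4.3) is at most $\exp(5e^A-D)=\exp(-3e^A)$. Both claims now follow, using (4.2) and $\Psi_0(0)=e^{\gamma+I(-1/A)}$. $\square$

Consider a renewal process with hazard rate $h$ and age $x\ge0$ at time $0$. Let $R_x(v)$ be the density of its expected number of renewals at time $v>0$. Its first renewal has density $f_x(v):=f(x+v)/H(x)$, and
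$$\frac{f_x(v)}{2A}\le\frac{H(x+v)}{H(x)}\le\min(1,e^{-2A(v-D-1)}).\tag{4.4}$$

LEMMA 4.2. *For every $x\ge0$,*
$$\int_0^\infty e^{2Av}\big(R_x(v)-1/\mu\big)^2\,dv\le e^{3AD}.$$

PROOF. Put $F_x(z):=\int_0^\infty e^{zv}f_x(v)\,dv$. For $\operatorname{Re}z<0$, the corresponding transform of $R_x-1/\mu$ is
$$\Theta(z):=\frac{F_x(z)}{1-F(z)}+\frac1{\mu z}=\frac1z\Big(\frac1\mu-\frac{F_x(z)}{\Psi(z)}\Big).$$
By Lemma 4.1, $\Theta$ extends analytically to $\operatorname{Re}z\le A$, the singularity at $0$ being removable. For $|z|\ge1$ in this half-plane, $|\Theta(z)|\le1/|z|+2e^D|F_x(z)|$.

By (4.4), $\int e^{2Av}f_x(v)^2\,dv\le4Ae^{2A(D+1)}$. So the $L^2$ norms of $F_x$, and hence of $\Theta$, on vertical lines in the half-plane are uniformly bounded. The Paley–Wiener theorem and uniqueness of Laplace transforms identify the integral in the lemma as
$$\frac1{2\pi}\int_{-\infty}^\infty|\Theta(A+iy)|^2\,dy\le1+32Ae^{2D}e^{2A(D+1)}\le e^{3AD}.\qquad\square$$

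4.2. *The Dickman shuffle.* Let $\omega(dx):=H(x)\,dx/\mu$ be the stationary age distribution. Define $0=x_0<x_1<\dots<x_n=\infty$ by $\omega[0,x_k)=k/n$. The *Dickman shuffle with parameter $A$* is the GR shuffle with
$$p_k:=H(x_{k-1})-H(x_k),\qquad k=1,\dots,n.$$
The number $\kappa_k:=np_k/\mu$ is the $\omega$-average of $h$ over $[x_{k-1},x_k)$. Therefore
$$\frac{\mu}{An}\le p_k\le\frac{2A\mu}{n}.\tag{4.5}$$

Assume from now on that $A_0\le A\le\ell$, and put
$$s:=\frac{L}{2A}+3D.$$
We compare two continuous-time shuffles on $[0,s]$, both started with the cards in order. In the first, the card in position $k$ is picked at rate $\kappa_k$. This is the Dickman shuffle run at total rate $n/\mu$, and we write $\alpha$ for its law at time $s$. In the second, the cards are picked according to independent renewal processes with hazard rate $h$ and initial ages $\mathbf a=(a_1,\dots,a_n)$. We write $\beta_{\mathbf a}$ for its law at time $s$.

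LEMMA 4.3. *For every $\mathbf a$, $\ n!\sum_{x\in S_n}\beta_{\mathbf a}(x)^2\le2e$.*

PROOF. Let the *state* of a card be its age at time $s$ if it was picked during $(0,s]$, and a symbol $*$ otherwise. The states are independent and determine the deck: the picked cards come first, by increasing age, followed by the others in their original order.

Let $\omega_*$ be $\omega$ together with an atom of mass $1/(2n)$ at $*$. Consider a card of initial age $x$. The density $\psi$ of its state with respect to $\omega_*$ equals $\mu R_x(s-y)$ at $y<s$, vanishes at $y\ge s$, and equals $2nH(x+s)/H(x)$ at $*$. By (4.4) and Lemma 4.2,
$$\int_0^s(\psi-1)^2\,d\omega=\mu\int_0^s\big(R_x(s-y)-1/\mu\big)^2H(y)\,dy\le\mu e^{2A(D+1)-2As+3AD}\le\frac1{3n}.$$
By (4.4) again, $\omega[s,\infty)$ and $H(x+s)/H(x)$ are both at most $1/(3n)$. Writing $\psi^2=(\psi-1)^2+2\psi-1$ on $[0,s)$, we get
$$\int\psi^2\,d\omega_*\le\frac1{3n}+1+\frac1{3n}+\frac{2n}{9n^2}\le1+\frac1n.$$

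The set of state vectors that produce a given deck has $\omega_*^{\otimes n}$-measure at most
$$\sum_{j=0}^n\frac{(2n)^{-j}}{(n-j)!}\le\frac2{n!},$$
where $j$ counts the cards in state $*$. Apply Cauchy–Schwarz to the product density on each such set, and sum over the decks. This gives $n!\sum_x\beta_{\mathbf a}(x)^2\le2(1+1/n)^n\le2e$. $\square$

LEMMA 4.4. *For some $\mathbf a$, $\ \operatorname{Ent}(\alpha|\beta_{\mathbf a})\le e^{3D}L^2$.*

PROOF. Extend the Poisson processes that drive the first shuffle to all real times, and label the cards by their positions at time $0$. The *age* of a card is the time since it was last picked. Let $\mathbf a$ be the random vector of ages at time $0$. It is independent of the later picks, so given $\mathbf a$ the deck at time $s$ still has law $\alpha$.

Let $W_k$ be the age of the card in position $k$ at a given time. Its law does not depend on that time. In both shuffles the final deck is the same function of the times at which the cards are picked. So (2.4) and (4.1) give
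$$\mathbb E\operatorname{Ent}(\alpha|\beta_{\mathbf a})\le sA\sum_{k=1}^n\mathbb E\big(\kappa_k-h(W_k)\big)^2.\tag{4.6}$$

Follow the card in position $k$ backward in time. While it is in position $j$, it is affected only by picks from positions $j,\dots,n$. Undoing such a pick takes it to position $j-1$ if $j\geq2$. If $j=1$, that pick is the card's own last pick. Hence $W_k$ is a sum of independent exponential variables with rates $\Lambda_1,\dots,\Lambda_k$, where
$$\Lambda_j:=\sum_{i\ge j}\kappa_i=\frac n\mu H(x_{j-1})\ge\frac{n-j+1}A.$$

Since $H$ decreases and $\int_{x_{j-1}}^{x_j}H=\mu/n$, we have $1/\Lambda_j\le x_j-x_{j-1}\le1/\Lambda_{j+1}$ for $j<n$. For $k<n$ it follows that
$$\mathbb EW_k\in[x_{k-1},x_k],\qquad x_k-x_{k-1}\le\frac A{n-k},\qquad\operatorname{Var}W_k\le\frac{A^2}{n-k}.$$
Also $\kappa_k=h(y)$ for some $y\in[x_{k-1},x_k]$. By (4.1), the $k$th term of the sum in (4.6) is at most $2A^2e^{2D}/(n-k)$ for $k<n$, and at most $4A^2$ for $k=n$. As $s=O(L)$, the right-hand side of (4.6) is $O(A^3e^{2D}L^2)$. This is at most $e^{3D}L^2$ when $A_0$ is large. $\square$

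By (2.3) and the last two lemmas, $\operatorname{Ent}(\alpha)\le2e^{3D}L^2+2$. It remains to return to discrete time and to remove this entropy.

The law $\alpha$ is that of $X_N$, where $N$ is an independent Poisson variable with mean $ns/\mu$. Conditioning on $N$ raises the expected relative entropy by at most the Shannon entropy of $N$, which is $O(L)$. Thus
$$\sum_jP(N=j)\operatorname{Ent}(X_j)\le\operatorname{Ent}(\alpha)+O(L).$$
Put $t':=\lceil ns/\mu\rceil+n$. For large $n$, Chebyshev's inequality gives $P(N\le t')\ge1/2$. Since $\operatorname{Ent}(X_j)$ is nonincreasing in $j$,
$$\operatorname{Ent}(X_{t'})\le5e^{3D}L^2.$$

By Lemma 2.1 and (4.5), a further $\lceil3An(D+\ell)\rceil$ steps reduce the relative entropy to at most $5/L$. Pinsker's inequality now gives the result of this section.

THEOREM 4.5. *Uniformly for $A_0\le A\le\ell$, the Dickman shuffle with parameter $A$ satisfies*
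$$d_p\Big(\frac{nL}{2A\mu}+30An(e^A+\ell)\Big)\to0\qquad\text{as }n\to\infty.$$

## 5. The fastest shuffles.

5.1. *The optimal mixing time.* Put $A_n:=\ell-3\log\ell$, so that $e^{A_n}=L/\ell^3$. For $A_0\le A\le A_n$, the second term in the time of Theorem 4.5 is $O(1/\ell)$ times the first. For $A=A_n$, Lemma 4.1 shows that the first term is $(1+3\log\ell/\ell+O(1/\ell))t_n$. Combining this with Theorem 3.4 gives the main result.

THEOREM 5.1. *With the minimum taken over all probability vectors on $\{1,\dots,n\}$,*
$$\min_p\tau_{\rm mix}(p)=\frac{e^{-\gamma}}2\,\frac{n\log n}{\log\log n}\Big(1+O\Big(\frac{\log\log\log n}{\log\log n}\Big)\Big).$$
*More precisely, put $\epsilon_n:=5\log\ell/\ell$. Every sequence of GR shuffles satisfies $d_p((1-\epsilon_n)t_n)\to1$. The Dickman shuffle with parameter $A_n$ satisfies $d_p((1+\epsilon_n)t_n)\to0$, and so has a cutoff at $t_n$.*

Inverting permutations preserves the distance to $\pi$. So the theorem also holds for the shuffles that insert the top card at a position with law $p$.

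5.2. *Bounded bias.* Smaller values of $A$ solve the constrained problem.

THEOREM 5.2. *There is an absolute constant $M_0$ such that, for every sequence $M=M(n)\ge M_0$,*
$$\min\Big\{\tau_{\rm mix}(p):\max_kp_k\le\frac Mn\Big\}=(1+o(1))\frac{n\log n}{\min(M,\,2e^\gamma\log\log n)}.$$

PROOF. If $M\ge2e^\gamma\ell$, the lower bound is Theorem 3.4. Otherwise use $q_{n-i+1}\le Mi/n$. For fixed $r$, the time $T_{n-r}$ stochastically dominates a sum of independent geometric variables with parameters $Mi/n$, $r<i\le n/M$. This sum has mean $(1-o(1))nL/M$ and standard deviation at most $n/M$. The lower bound follows from (2.2).

For the upper bound, put $M_0:=2A_0\mu(A_0)$. Note that $2A_n\mu(A_n)=(2e^\gamma+o(1))\ell$. If $M\ge2A_n\mu(A_n)$, use the Dickman shuffle with parameter $A_n$. If not, continuity provides an $A\in[A_0,A_n]$ with $2A\mu(A)=M$, and we use that parameter. In both cases (4.5) gives the constraint and Theorem 4.5 gives the bound. $\square$

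5.3. *Uniqueness of the optimal shape.* Finally, we show that Dickman's function cannot be avoided.

THEOREM 5.3. *Suppose that $\tau_{\rm mix}(p^{(n)})\le(1+o(1))t_n$, and let $K_n$ have law $p^{(n)}$. Then*
$$\frac{K_n}{n}\ \xrightarrow{D}\ e^{-\gamma}\int_0^U\rho(u)\,du,\qquad\text{where }P(U>u)=\rho(u).$$

PROOF. Apply Section 3 with $\eta=3/4$ and $t=\tau_{\rm mix}(p^{(n)})$. Write $Y^{(n)}$ for the variable (3.2) and $\nu_n$ for its harmonic renewal measure. By Lemma 3.2 and (3.3), the hypotheses of Lemma 3.3 hold with some $A=(e^\gamma-o(1))\ell$ and $S=CLA$. Hence
$$\int\chi_a\,d\nu_n\to\log a+\gamma\qquad\text{for every }a>e^{-\gamma}.\tag{5.1}$$

The variables $Y^{(n)}$ have mean $1$, so they are tight. Let $Y$ be a subsequential limit and $\nu$ its harmonic renewal measure. If $Y$ were almost surely zero, then $\nu_n[0,1]\to\infty$ along the subsequence. This contradicts (5.1), because $\chi_1\ge1/2$ on $[0,1]$.

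By (3.10) and the continuity theorem for Laplace transforms, $e^{-x}\nu_n(dx)$ therefore converges weakly to the finite measure $e^{-x}\nu(dx)$ along the subsequence. The functions $e^x\chi_a(x)$ are uniformly bounded, and they converge to $e^x\mathbf 1_{\{x<a\}}$ uniformly outside any neighborhood of $a$. So (5.1) gives $\nu[0,a]=\log a+\gamma$ at every continuity point $a>e^{-\gamma}$.

Letting $a\downarrow e^{-\gamma}$ shows that $\nu[0,e^{-\gamma}]=0$. Thus $\nu(dx)=\mathbf 1_{\{x>e^{-\gamma}\}}\,dx/x$. By (3.10) and (2.6), for $w>0$,
$$1-\mathbb Ee^{-wY}=\exp\Big(-\int_{e^{-\gamma}}^\infty\frac{e^{-wx}}x\,dx\Big)=w\int_0^\infty e^{-wy}\rho(e^\gamma y)\,dy.$$
So $Y$ has the law of $e^{-\gamma}U$, and the whole sequence converges.

By Lemma 3.1(b), $\tilde Y_n:=\sigma_{K_n\wedge m}/m$ has the same limit. For $k\le m$,
$$\mathbb E\min(\sigma_{K_n\wedge m},\sigma_k)=\sum_{j\le k}\frac{P(K_n\ge j)}{q_j}=k.$$
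Hence $(K_n\wedge m)/m=J_n(\tilde Y_n)$, where $J_n(y):=\mathbb E\min(\tilde Y_n,y)$. The functions $J_n$ are $1$-Lipschitz and converge pointwise to $\int_0^y\rho(e^\gamma x)\,dx$. Since $n-m=o(n)$, the theorem follows. $\square$

The lower bound depends on the picked card always going to the same place, which is what makes its motion a renewal process. We do not know whether $O(n)$ steps can suffice when the removal and insertion positions have an arbitrary fixed joint distribution.
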